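\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathscr F}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ric}{\mathrm{Ricci}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Mob}{\text{\rm M\"ob}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Capa}{cap}
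\DeclareMathOperator{\supp}{supp}

\title{\large\bf Conformal maps of RCD spaces: compactness under collapse and the Ferrand--Obata theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a compactness theorem for conformal and quasiconformal maps between compact $\RCD(K,N)$ spaces, with no lower bound on the volume. If two conformally equivalent sequences have limits of dimension at least two, then their volumes are comparable, and the limits are conformally equivalent unless the maps concentrate at one point. From this we derive a Ferrand--Obata theorem for $\RCD(K,N)$ spaces, collapsed or not. The conformal group is compact, or it fixes a point, or the space is conformal to a spherical join and the group is the product of a M\"obius group and a compact group. This rigidity fails when the measure is transformed with an exponent smaller than $N$.
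\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$. Passing to $(M,e^{2w}g,e^{nw}{\rm Vol}_g)$ leaves the energy $\int|\nabla u|^n$ unchanged, while the Ricci tensor becomes
\begin{equation}\label{eq:ric}
\Ric'=\Ric-(n-2)(\Hess_w-\d w\otimes\d w)-(\Delta w+(n-2)|\nabla w|^2)g .
\end{equation}
A basic rigidity theorem, conjectured by Lichnerowicz and proved by Lelong-Ferrand \cite{F} and Obata \cite{O}, states that the conformal group of $M$ is compact unless $M$ is conformal to the round sphere.

On a metric measure space $(X,\d,\mm)$, Han \cite{H} studied the changes $(\d,\mm)\mapsto(e^w\d,e^v\mm)$ and extended \eqref{eq:ric} to $\RCD(K,N)$ spaces. He showed that, for test functions $w$ with suitable second order bounds, the transformation
\begin{equation}\label{eq:conf}
(\d,\mm)\mapsto(e^{w}\d,\ e^{Nw}\mm)
\end{equation}
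keeps a lower Ricci bound with the same $N$. The case $v=2w$ was developed further in \cite{HS,BRRT}. These works construct new spaces from a given one. We ask how two spaces in the same conformal class are related.
\begin{itemize}
\item[1)] Does conformal equivalence pass to measured Gromov--Hausdorff limits, even when the dimension drops?
\item[2)] Which compact $\RCD(K,N)$ spaces have a non-compact conformal group?
\item[3)] Does the answer depend on the exponent $N$ in \eqref{eq:conf}?
\end{itemize}

We call a homeomorphism \emph{conformal} if it preserves $\int|\D u|^N\,\d\mm$. This amounts to \eqref{eq:conf} with a measurable $w$ (Proposition \ref{prop:conf}). A point $x$ has \emph{finite density} if $\mm(B_r(x))/r^N$ stays bounded as $r\to0$. Our results are the following.
\begin{itemize}
\item[1)] (Compactness, Theorem \ref{th:compact}) Let $f_i:X_i\to X_i'$ be conformal, or uniformly quasiconformal, maps between $\RCD(K,N)$ spaces of bounded diameter. Suppose that the normalized spaces converge to $X$ and $X'$, both of dimension at least two. Then the total measures of $X_i$ and $X_i'$ are comparable. A subsequence either converges to a conformal (or quasiconformal) homeomorphism $X\to X'$, or concentrates at a point $p$ of finite density. In the second case $X\setminus\{p\}$ is conformal (or quasiconformal) to an $\RCD(0,N)$ space with Euclidean volume growth.
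\item[2)] (Conformal group, Theorem \ref{th:FO}) Let $X$ be a compact $\RCD(K,N)$ space of dimension at least two. If its conformal group is not compact, then either the group fixes a point, or $X$ is conformal to a spherical join $S^k*Z_0$ and
\[
\Conf(X)=\Mob(S^k)\times\Isom(Z_0).
\]
Both cases occur.
\item[3)] (The exponent, Theorem \ref{th:hadamard}) Every Hadamard manifold of pinched negative curvature is conformal to a dense open subset of a compact $\RCD(1,N)$ space. Its isometries act there by $(\d,\mm)\mapsto(e^w\d,e^{Qw}\mm)$ for some $Q<N$. For such transformations the conclusion of 2) is false.
\end{itemize}
The first result has consequences for smooth manifolds. For example, under a lower Ricci bound, a collapsed limit of dimension at least two without points of finite density depends only on the conformal classes of the collapsing metrics (Corollary \ref{cor:smooth}).

The use of conformal capacity goes back to Lelong-Ferrand. The convergence property of quasiconformal groups is due to Gehring--Martin \cite{GM}, and zooming in at a limit point to Tukia \cite{T}. On Ahlfors regular spaces these methods were developed by Heinonen--Koskela \cite{HK} and Bonk--Kleiner \cite{BK}, and for non-collapsed spaces our compactness theorem is close to their work. Degenerating conformal metrics with a lower Ricci bound on a fixed manifold were studied by Gursky--Viaclovsky \cite{GV}. The examples in 3) use the uniformization of \cite{BHK}, with weights similar to those of Pan--Wei \cite{PW}.

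Collapsed spaces need not be Ahlfors regular, and their points can have positive $N$-capacity, so the usual quasisymmetry estimates are not available. We replace them by the following observation. Take a closed curve with four sides, and look at the side whose image is smallest. The images of its two neighbours are close to each other relative to their size. By invariance of capacity, the target is non-collapsed at that location and scale. Thus a conformal map can concentrate only where the space has Euclidean volume growth. For the group, we blow up at an attracting fixed point and obtain a metric cone. We then show that conformal maps of cylinders are homotheties, and use this to locate the orbit of the vertex.

Two limitations should be noted. The conformal equivalences that we produce have measurable, possibly unbounded, factors. When the group fixes a point, we describe the complement of that point but do not classify the group.

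Section 2 collects the facts on $\RCD$ spaces that we use. Section 3 treats, in order, conformal maps and capacity, the compactness theorem, the conformal group, and the examples.

\section{Preliminaries}

\begin{assumption}\label{ass}
Fix $N\in[2,\infty)$ and $\Lambda\ge0$. Unless stated otherwise, a \emph{space} is an $\RCD(K,N)$ space $(X,\d,\mm)$ with full support, not a point, with $K\le0$ and $|K|(\diam X)^2\le\Lambda$. For non-compact spaces this means $K=0$.
\end{assumption}

The assumption and the $N$-energy are invariant under the rescaling
\[
X/r:=(X,\d/r,\mm/r^N).
\]
Constants $c,C>0$ depend only on $N$ and $\Lambda$. When a sequence is given, they may depend on the sequence but not on the index.

Spaces are proper and geodesic. Put $\theta(x,r):=\mm(B_r(x))/r^N$. The Bishop--Gromov inequality \cite{S} gives
\begin{equation}\label{eq:BG}
\theta(x,R)\le C\,\theta(x,r)\qquad(0<r\le R),
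\end{equation}
and the \emph{density} $\theta(x):=\lim_{r\to0}\theta(x,r)\in(0,\infty]$ exists. In particular $\mm$ is doubling, and the maximal operator $\mathcal M$ is bounded on $L^N$. Writing $u_B$ for the mean of $u$ on a ball $B$ of radius $r$, we have the Poincar\'e inequality \cite{R}
\begin{equation}\label{eq:PI}
\big(|u-u_B|\big)_B\le Cr\,\big(|\D u|\big)_{2B}.
\end{equation}
By \cite{C}, the minimal weak upper gradient $|\D u|$ does not depend on the Sobolev exponent, Lipschitz functions are dense in $W^{1,N}$, and $|\D\,\d(x,\cdot)|=1$ a.e. For an open set $U$ let
\[
\F(U):=C(U)\cap W^{1,N}_{\rm loc}(U),\qquad \E(u):=\int_U|\D u|^N\,\d\mm ,
\]
and let $\F_c(U)$ consist of the compactly supported elements of $\F(U)$.

We say that $X$ has \emph{dimension at least two} if it is not isometric to a circle or to a closed interval of $\R$, bounded or not. By \cite{KL,MN}, almost every point then has a tangent cone $\R^k$ with $k\ge2$.

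For a compact space $Z$ of diameter at most $\pi$, let $C(Z)$ be the metric cone with the measure $r^{N-1}\d r\otimes\mm_Z$. Let $\Sigma Z$ be the spherical suspension with the measure $\sin^{N-1}s\,\d s\otimes\mm_Z$, and call its poles $0$ and $\infty$. We use the following results.
\begin{itemize}
\item[a)] If $Y$ is $\RCD(0,N)$, of dimension at least two, and $\theta(y,\cdot)$ is constant, then $Y=C(Z)$ with vertex $y$, where $Z$ is $\RCD(N-2,N-1)$ and $\diam Z\le\pi$ \cite{DG}.
\item[b)] For such $Z$, the suspension $\Sigma Z$ is $\RCD(N-1,N)$ \cite{K}, and $\R\times Z$ is $\RCD(0,N)$.
\item[c)] An $\RCD(0,N)$ space containing a line splits off $\R$ as a metric measure space \cite{G}. Hence $C(Z)=\R^k\times C(Z_0)$, where the cone $C(Z_0)$ contains no line and its measure is homogeneous of degree $N-k$. If $C(Z_0)$ is a point, we take $Z_0=\emptyset$. In this notation $\Sigma Z$ is the join $S^k*Z_0$.
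\end{itemize}
The symbol $\Isom$ denotes the group of measure preserving isometries.

Convergence of spaces means pointed measured Gromov--Hausdorff convergence, realized in a common proper metric space. Functions $u_i$ on $X_i$ converge uniformly to $u$ if $u_i(x_i)\to u(x)$ whenever $x_i\to x$. The same convention applies to maps.

\begin{lemma}[Convergence of energies]\label{lem:gamma}
Let $X_i\to X$.
\begin{itemize}
\item[i)] If $u_i\in\F_c(X_i)$ have uniformly bounded supports and energies and converge uniformly to $u$, then $u\in\F_c(X)$ and $\E(u)\le\liminf\E(u_i)$.
\item[ii)] For $u\in\F_c(X)$ there are $u_i\in\F_c(X_i)$, supported in any prescribed neighbourhood of $\supp u$, which converge uniformly to $u$ and satisfy $\limsup\E(u_i)\le\E(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \cite[Theorem 8.1]{AH}, the $N$-energies $\Gamma$-converge with respect to strong $L^N$ convergence. This gives i). It also gives functions $v_i\to u$, which we may take Lipschitz, with $\limsup\E(v_i)\le\E(u)$.

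Choose a Lipschitz function $a$ on the ambient space, supported in the prescribed neighbourhood, with $|a-u|\le\epsilon/2$ on $X$. Truncate $v_i$ between $a-\epsilon$ and $a+\epsilon$, and compose with $s\mapsto{\rm sign}(s)(|s|-2\epsilon)_+$. The resulting function is supported in $\supp a$ and is within $3\epsilon$ of $a$. Its energy is at most
\[
\E(v_i)+{\rm Lip}(a)^N\,\mm_i\big(\supp a\cap\{|v_i-a|>\epsilon\}\big),
\]
and the last term tends to zero. A diagonal argument in $\epsilon$ proves ii).
\end{proof}

\section{Main results}

\subsection{Conformal maps and capacity}

\begin{definition}
A homeomorphism $f:U\to V$ between open subsets of spaces $(X,\d,\mm)$ and $(X',\d',\mm')$ is \emph{$L$-quasiconformal} if $u\mapsto u\circ f$ is a bijection $\F(V)\to\F(U)$ and
\begin{equation}\label{eq:qc}
L^{-1}|\D u|^N\mm'\le f_\sharp\big(|\D(u\circ f)|^N\mm\big)\le L\,|\D u|^N\mm'
\end{equation}
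for all $u\in\F(V)$. It is \emph{conformal} if $L=1$. For compact $X$, $\Conf(X)$ is the group of conformal self-maps with the uniform topology.
\end{definition}

\begin{proposition}[Characterization of conformal maps]\label{prop:conf}
Let $f:U\to V$ be a homeomorphism.
\begin{itemize}
\item[i)] Suppose that $u\circ f\in\F_c(U)$ and $\E(u\circ f)\le L\E(u)$ for every $u\in\F_c(V)$, and that the same holds for $f^{-1}$. Then $f$ is $L$-quasiconformal.
\item[ii)] If $f$ is conformal, there is a measurable $w:U\to\R$ such that
\[
(f^{-1})_\sharp\mm'=e^{Nw}\mm,\qquad |\D(u\circ f)|=e^w\,|\D u|\circ f\quad\text{for all }u\in\F(V).
\]
Conversely, \eqref{eq:conf} with $w$ continuous and bounded makes the identity conformal.
\item[iii)] If $U,V$ are compact spaces and $f$ is $L$-quasiconformal outside a finite set, then $f$ is $L$-quasiconformal.
\end{itemize}
\end{proposition}
\begin{proof}
i) Using cut-off functions, we see that composition preserves $\F$. Let $u\in\F(V)$, let $\varphi\ge0$ be Lipschitz with compact support, and put $u_j=\varphi\cdot{\rm dist}(u,\mathbb Z/j)$. Then $\big||\D u_j|-\varphi|\D u|\big|\le|\D\varphi|/j$, and the same holds for $u_j\circ f$, $\varphi\circ f$ and $u\circ f$. Letting $j\to\infty$ in $\E(u_j\circ f)\le L\E(u_j)$ gives the second inequality of \eqref{eq:qc}, tested against $\varphi^N$. The first follows by symmetry.

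ii) Apply \eqref{eq:qc} to distance functions on both spaces. It shows that $(f^{-1})_\sharp\mm'$ and $\mm$ have the same null sets. This defines $w$, and \eqref{eq:qc} then gives the formula. The converse is the identity $|\D u|'=e^{-w}|\D u|$ of \cite{H}.

iii) Given $u\in\F(V)$, choose $1$-Lipschitz functions $\psi_j\to{\rm id}$ on $\R$ that are constant near the values of $u\circ f$ at the exceptional points. Then $\psi_j\circ u\circ f\in\F(U)$ has energy at most $L\E(u)$. Use lower semicontinuity and i).
\end{proof}

With $r=e^t$ and $\sin s=1/\cosh t$, the cylinder $\R\times Z$, the cone $C(Z)$ and the suspension $\Sigma Z$ differ, away from the poles, by \eqref{eq:conf} with continuous factors. We identify $\Sigma Z$ conformally with $C(Z)\cup\{\infty\}$.

For $E,F\subset X$ define
\[
\Capa(E,F):=\inf\{\E(u):u\in\F(X),\ u\le0\text{ on }E,\ u\ge1\text{ on }F\}.
\]
An $L$-quasiconformal map changes capacities by a factor at most $L$. The lower bounds below follow the argument of \cite[Theorem 5.9]{HK}, but we keep track of $\theta$.

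\begin{lemma}[Capacity estimates]\label{lem:cap}
Let $R\ge4r$ and $A\ge1$, and let $E,F$ be connected.
\begin{itemize}
\item[a)] $\Capa(B_r(x),X\setminus B_R(x))\le C\theta(x,r)\log^{1-N}(R/r)$.
\item[b)] If $E,F$ have diameter at least $r$ and both meet $\bar B_{Ar}(x)$, then every $u$ admissible for $\Capa(E,F)$ satisfies
\[
\int_{B_{10Ar}(x)}|\D u|^N\,\d\mm\ge c(A)\,\theta(x,r).
\]
\item[c)] If $E,F$ both meet $B_r(x)$ and $X\setminus B_R(x)$, then $\Capa(E,F)\ge c\,\theta(x,R)\log(R/r)$.
\end{itemize}
\end{lemma}
\begin{proof}
For a), truncate $\log(\d(x,\cdot)/r)/\log(R/r)$ and sum over dyadic annuli using \eqref{eq:BG}.

Put $g=|\D u|$. We claim that, if $z\in E$ and $E\not\subset B_s(z)$, then some $y\in E$ satisfies
\begin{equation}\label{eq:key}
|u(y)-u_{B_s(z)}|^N\le C\theta(z,s)^{-1}I,\qquad I:=\int_{B_{10s}(z)}g^N\,\d\mm .
\end{equation}
There is $y\in E\cap B_s(z)$ with $\int_{B_t(y)}g^N\le20(t/s)I$ for all $t\le4s$. Otherwise the $5r$-covering lemma would cover $E\cap B_s(z)$ by balls whose diameters sum to at most $s/2$, although $\d(z,\cdot)$ maps this set onto $[0,s)$. Telescope \eqref{eq:PI} along the balls $B_{2^{1-j}s}(y)$, $j\ge0$. By \eqref{eq:BG} and continuity of $u$,
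\[
|u(y)-u_{B_s(z)}|\le C\theta(z,s)^{-1/N}\sum_j(2^{-j}I)^{1/N},
\]
which is \eqref{eq:key}.

For b), apply \eqref{eq:key} with $s=r/3$ at points of $E$ and of $F$ in $\bar B_{Ar}(x)$. Compare the two means by \eqref{eq:PI} on $B_{2Ar}(x)$.

For c), let $t=4^jr\le R$ with $j\ge1$, and put $A_t=\{t/2<\d(x,\cdot)<3t/2\}$. Apply \eqref{eq:key} with $s=t/20$ at points of $E$ and of $F$ at distance $t$ from $x$. This gives
\[
1\le C\theta(x,t)^{-1/N}\|g\|_{L^N(A_t)}+Ct\,g_{B_{4t}(x)}\le C\theta(x,t)^{-1/N}\|\mathcal Mg\|_{L^N(A_t)} .
\]
The second inequality holds because $g_{B_{4t}(x)}\le C\mathcal Mg$ on $A_t$ and $\mm(A_t)\ge c\,t^N\theta(x,t)$. The annuli are disjoint, so the maximal inequality and \eqref{eq:BG} give c).
\end{proof}

A \emph{$\delta$-square} is a closed path divided into four consecutive sides $A_1,\dots,A_4$, with opposite sides at distance at least $\delta>0$. If $X$ has dimension at least two, every ball contains a square. To see this, approximate a planar square in a Euclidean tangent cone by a geodesic polygon. In the same way, if $X_i\to X$, then a $\delta$-square in $X$ is a limit of $\delta/2$-squares in $X_i$.

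\begin{lemma}[The image of a square is not collapsed]\label{lem:square}
Let $f:X\to X'$ be $L$-quasiconformal and let $S\subset X$ be a $\delta$-square. Label the sides so that $r:=\diam f(A_2)$ is the smallest of the four image diameters, and let $y\in f(A_2)$. Then
\[
\theta(y,r)\le CL\,\delta^{-N}\mm(B_\delta(S)).
\]
In particular, if the spaces are compact, then
\begin{equation}\label{eq:vol}
\mm'(X')\le CL\,(\diam X'/\delta)^N\,\mm(X).
\end{equation}
\end{lemma}
\begin{proof}
The sets $f(A_1)$ and $f(A_3)$ have diameter at least $r$ and meet $\bar B_r(y)$. By Lemma \ref{lem:cap} b),
\[
c\,\theta(y,r)\le\Capa(f(A_1),f(A_3))\le L\Capa(A_1,A_3).
\]
The function $\min\{1,\d(A_1,\cdot)/\delta\}$ bounds the last capacity by $\delta^{-N}\mm(B_\delta(S))$. For \eqref{eq:vol}, use \eqref{eq:BG}.
\end{proof}

\subsection{Conformal maps under Gromov--Hausdorff convergence}

Let $(Y_i,o_i)\to(Y,o)$. Put $\hat Y=Y$ if $Y$ is compact, and $\hat Y=Y\cup\{\infty\}$ otherwise. We write $y_i\to\infty$ if $\d(o_i,y_i)\to\infty$. Sets $S_i\subset Y_i$ \emph{shrink} to $q\in\hat Y$ if every sequence $y_i\in S_i$ tends to $q$. A \emph{ball sequence} is a sequence of balls of fixed radius whose centres converge to a point of the limit space.

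\begin{proposition}[Dichotomy]\label{prop:dich}
Let $f_i:X_i\to Y_i$ be $L$-quasiconformal maps between compact spaces. Suppose that $X_i\to X$ with $X$ compact, that $(Y_i,o_i)\to(Y,o)$, that $X$ and $Y$ have dimension at least two, and that
\begin{equation}\label{eq:lower}
\inf_i\ \mm_{Y_i}(Y_i)/(\diam Y_i)^N>0 .
\end{equation}
Then a subsequence satisfies one of the following.
\begin{itemize}
\item[\rm(I)] There are $p\in X$ of finite density and $q\in\hat Y$ such that $f_i(x_i)\to q$ whenever $x_i\to x\ne p$.
\item[\rm(II)] There is a homeomorphism $f:X\to\hat Y$ such that $f_i(x_i)\to f(x)$ whenever $x_i\to x$. Its restriction $f^{-1}(Y)\to Y$ is $L$-quasiconformal.
\end{itemize}
\end{proposition}
\begin{proof}
Put $h_i=f_i^{-1}$. By \eqref{eq:BG} and \eqref{eq:lower}, $\theta\ge c$ on $X_i$ and $Y_i$, at all points and at all scales up to the diameter. We pass to subsequences freely.

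\emph{Step 1. If $h_i(B_i')$ shrinks to $p\in X$ for a ball sequence $B_i'\subset Y_i$, then {\rm(I)} holds.}
The balls $B_i'$ contain $\delta$-squares with $\delta$ independent of $i$. Lemma \ref{lem:square} gives $x_i\to p$ and $r_i\to0$ with $\theta(x_i,r_i)\le C$. By \eqref{eq:BG},
\begin{equation}\label{eq:theta}
\theta(x_i,s)\le C\qquad\text{for all }s\ge r_i .
\end{equation}
Hence $p$ has finite density.

Let $B_i\subset X_i$ be a ball sequence that stays away from $p$. By \eqref{eq:theta} and Lemma \ref{lem:cap} a), $\Capa(h_i(B_i'),B_i)\to0$. Therefore $\Capa(B_i',f_i(B_i))\to0$. By Lemma \ref{lem:cap} b), along a subsequence the sets $f_i(B_i)$ either leave every bounded region or have diameter tending to zero. So they shrink to a point of $\hat Y$.

Cover $X\setminus\{p\}$ by countably many such balls and take a diagonal subsequence. Overlapping balls give the same point, so it remains to see that $X\setminus\{p\}$ is connected. Suppose it were the disjoint union of non-empty open sets $U_1,U_2$. Multiply $\chi_{U_1}$ by the logarithmic cut-offs of Lemma \ref{lem:cap} a) around $p$. This gives functions converging to $\chi_{U_1}$ in $L^1$ with energy tending to zero, contrary to \eqref{eq:PI}.

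\emph{Step 2. If $f_i(B_i)$ shrinks to $q\in\hat Y$ for a ball sequence $B_i\subset X_i$, then {\rm(I)} holds.}
Choose a ball sequence $B_i'\subset Y_i$ that stays away from $q$. Then $\Capa(f_i(B_i),B_i')\to0$. If $q\in Y$, this follows as in Step 1, using squares in $B_i$. If $q=\infty$, it follows from Lemma \ref{lem:cap} a) centred at $o_i$. By Lemma \ref{lem:cap} b) in $X_i$, we get $\diam h_i(B_i')\to0$, and Step 1 applies.

\emph{Step 3. The remaining case.} We may now assume that no ball sequence has shrinking images under $f_i$ or $h_i$, along any subsequence. Thus the images of any ball sequence have diameter bounded below and meet a fixed bounded region.

Suppose that $y_i,y_i'\to y\in\hat Y$, while $h_i(y_i)\to a$ and $h_i(y_i')\to b\ne a$. The balls $E_i,F_i$ of radius $\d(a,b)/4$ around $h_i(y_i)$ and $h_i(y_i')$ have bounded mutual capacity. If $y\in Y$, their images have diameter bounded below and mutual distance tending to zero. If $y=\infty$, both images join a fixed bounded region to points tending to $\infty$. In either case Lemma \ref{lem:cap} c) gives $\Capa(f_i(E_i),f_i(F_i))\to\infty$, a contradiction. By the Arzel\`a--Ascoli argument, a subsequence of $h_i$ therefore converges uniformly to a continuous map $h:\hat Y\to X$. This map is onto, because each $h_i$ is.

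Suppose that $h(y)=h(y')$ with $y\in Y$ and $y'\in\hat Y\setminus\{y\}$. Let $E_i$ be a small ball sequence centred at points tending to $y$. Let $F_i$ be connected sets at a definite distance from $E_i$ which contain a ball sequence and points tending to $y'$. For $y'=\infty$, take a ball together with a long geodesic leading away from $E_i$. Then $\Capa(E_i,F_i)$ is bounded. But $h_i(E_i)$ and $h_i(F_i)$ have diameter bounded below and mutual distance tending to zero, again contrary to Lemma \ref{lem:cap} c). So $h$ is a homeomorphism, and $f_i$ converges uniformly to $f:=h^{-1}$.

\emph{Step 4. The limit is quasiconformal.} For $u\in\F_c(Y)$ take $u_i$ from Lemma \ref{lem:gamma} ii). Then $u_i\circ f_i\to u\circ f$ uniformly, where $u(\infty)=0$. By Lemma \ref{lem:gamma} i),
\[
\E(u\circ f)\le\liminf\E(u_i\circ f_i)\le L\,\E(u).
\]
The same argument applies to $h$ and $v\in\F_c(f^{-1}(Y))$. The supports of $v_i\circ h_i$ are uniformly bounded because $h(\infty)\notin\supp v$. Proposition \ref{prop:conf} i) gives (II).
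\end{proof}

\begin{theorem}[Compactness of conformal maps]\label{th:compact}
Let $f_i:X_i\to X_i'$ be $L$-quasiconformal maps between compact $\RCD(K,N)$ spaces of diameter at most $D$. Suppose that, with measures normalized to have mass one, $X_i\to X$ and $X_i'\to X'$, and that both limits have dimension at least two. Then
\[
C^{-1}\le\mm_i'(X_i')/\mm_i(X_i)\le C .
\]
Divide both measures by $\mm_i(X_i)$, pass to a subsequence along which this ratio converges, and multiply the measure of $X'$ by its limit. A further subsequence satisfies one of the following.
\begin{itemize}
\item[\rm(a)] The maps $f_i$ converge uniformly to an $L$-quasiconformal homeomorphism $X\to X'$.
\item[\rm(b)] There are points $p\in X$ and $q\in X'$ of finite density such that $f_i\to q$ locally uniformly on $X\setminus\{p\}$, and $f_i^{-1}\to p$ locally uniformly on $X'\setminus\{q\}$. Moreover, there are $y_i\to q$ and $r_i\to0$ such that $(X_i'/r_i,y_i)$ converges to an $\RCD(0,N)$ space $(Y,y)$ with
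\begin{equation}\label{eq:growth}
c\,s^N\le\mm_Y(B_s(y))\le Cs^N\qquad(s\ge1).
\end{equation}
The maps $f_i:X_i\to X_i'/r_i$ converge locally uniformly on $X\setminus\{p\}$ to an $L$-quasiconformal homeomorphism $X\setminus\{p\}\to Y$.
\end{itemize}
\end{theorem}
\begin{proof}
The bounds on the ratio follow from \eqref{eq:vol} for $f_i$ and $f_i^{-1}$. Apply Proposition \ref{prop:dich} with $Y_i=X_i'$. Alternative (II) is (a), so assume (I). The convergence $f_i^{-1}\to p$ on $X'\setminus\{q\}$ follows at once, because a subsequential limit different from $p$ would be mapped to $q$.

Take a square in $X\setminus\{p\}$ and approximating squares in $X_i$. Denote the sides of the latter by $A_1,\dots,A_4$, suppressing the index $i$. After passing to a subsequence and relabelling, Lemma \ref{lem:square} gives $y_i\in f_i(A_2)$ and $r_i=\diam f_i(A_2)$ with
\[
y_i\to q,\qquad r_i\to0,\qquad \theta(y_i,r_i)\le C .
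\]
So $q$ has finite density. The spaces $Y_i:=X_i'/r_i$ satisfy \eqref{eq:lower}, and $c\le\theta(y_i,s)\le C$ holds in $Y_i$ for $1\le s\le\diam Y_i$. Hence a subsequence of $(Y_i,y_i)$ converges to a non-compact $\RCD(0,N)$ space $Y$ satisfying \eqref{eq:growth}. In $Y_i$ the four sets $f_i(A_j)$ have diameter at least $1$, opposite ones have bounded capacity, and $f_i(A_1)$ and $f_i(A_3)$ meet $\bar B_1(y_i)$.

We claim that $Y$ has dimension at least two. It is not a line, by \eqref{eq:growth} and the splitting theorem. Suppose it is a half-line, and let $\rho_i$ be the distance from a point of $Y_i$ tending to the endpoint. In a bounded region, points with nearly equal values of $\rho_i$ are close to each other. Consider the intervals $I_j=\rho_i(f_i(A_j))$. Consecutive ones intersect, and $I_2$ is bounded uniformly in $i$. There are two cases.
\begin{itemize}
\item If ${\rm dist}(I_1,I_3)\to0$ along a subsequence, then the distance between $f_i(A_1)$ and $f_i(A_3)$ tends to zero.
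\item Otherwise $I_2$ and $I_4$ both contain the gap between $I_1$ and $I_3$, and the distance between $f_i(A_2)$ and $f_i(A_4)$ tends to zero.
\end{itemize}
Both cases contradict Lemma \ref{lem:cap} c). This proves the claim.

Now apply Proposition \ref{prop:dich} to $f_i:X_i\to Y_i$. Alternative (I) is impossible. Indeed, one of $A_1,A_3$ stays away from the exceptional point, and its image cannot shrink to a point of $\hat Y$. So (II) holds, with a limit homeomorphism $f:X\to\hat Y$. Points of $X_i'$ converging to a point other than $q$ tend to $\infty$ in $Y_i$, and their preimages tend to $p$. Hence $f(p)=\infty$.
\end{proof}

In case (b) we say that the sequence \emph{concentrates at} $(p,q)$.

\begin{corollary}[Collapse of conformal metrics]\label{cor:smooth}
Consider closed Riemannian $n$-manifolds with $\Ric\ge-(n-1)$ and diameter at most $D$.
\begin{itemize}
\item[i)] Let $g$ and $g'$ be conformal. Suppose that $(M,g)$ has Gromov--Hausdorff distance at least $\epsilon$ from every point, interval and circle. Then
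\[
{\rm Vol}(M,g')\le C(n,D,\epsilon)\,{\rm Vol}(M,g).
\]
\item[ii)] Let $g_i$ and $g_i'$ be conformal metrics on $M_i$, with normalized limits $X$ and $X'$. Suppose that $X$ has dimension at least two and no point of finite density. Then either $X'$ is a point, an interval or a circle, or $X'$ is conformally equivalent to $X$ after multiplying its measure by a constant.
\end{itemize}
\end{corollary}
\begin{proof}
By Gromov compactness, $(M,g)$ in i) contains a $\delta$-square with $\delta=\delta(n,D,\epsilon)$. So \eqref{eq:vol} applies. In ii), alternative (b) of Theorem \ref{th:compact} is excluded.
\end{proof}

The hypothesis in ii) holds, for instance, when $X$ is a manifold of dimension between $2$ and $n-1$ with a continuous positive density. One-dimensional limits do have to be excluded: the round sphere is conformal to thin capped cylinders of non-negative curvature, which converge to an interval.

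\subsection{The conformal group}

For $\lambda>0$ put $\lambda Z:=(Z,\lambda\d_Z,\lambda^{N-1}\mm_Z)$.

\begin{proposition}[Conformal maps of cylinders]\label{prop:cyl}
Let $Z,Z'$ be compact $\RCD(0,N-1)$ spaces, not points. Let $f:\R\times Z\to\R\times Z'$ be conformal and preserve each end. Then
\[
f(t,z)=(\lambda t+c_0,\sigma(z)),
\]
where $\lambda>0$, $c_0\in\R$, and $\sigma:\lambda Z\to Z'$ is a measure preserving isometry.
\end{proposition}
\begin{proof}
Constants in this proof may depend on $f$. Let $V,V'$ be the total measures of $Z,Z'$, let $\lambda=(V'/V)^{1/(N-1)}$, and let $u=t'\circ f$, where $t'$ is the first coordinate of the target. H\"older's inequality along vertical lines shows that $t$ minimizes $\E$ under compactly supported perturbations, and that
\[
\Capa(\{t\le s_1\},\{t\ge s_2\})=V(s_2-s_1)^{1-N}\qquad(s_1<s_2).
\]
The same holds for $t'$, with $V'$ in place of $V$.

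We first show that $u-\lambda t$ is bounded. Put $\beta(s)=\max_{\{t\le s\}}u$ and $\alpha(s)=\min_{\{t\ge s\}}u$. Monotonicity and invariance of capacity give
\begin{equation}\label{eq:c1}
\alpha(s_2)-\beta(s_1)\le\lambda(s_2-s_1)\qquad(s_1<s_2).
\end{equation}
The connected sets $f(\{t\le s\})$ and $f(\{t\ge s+1\})$ have capacity $V$, and both meet every slice $\{t'=\tau\}$ with $\alpha(s+1)\le\tau\le\beta(s)$. Applying Lemma \ref{lem:cap} b) on disjoint balls along this range, we obtain
\begin{equation}\label{eq:c2}
\beta(s)\le\alpha(s+1)+C .
\end{equation}
From \eqref{eq:c1}, \eqref{eq:c2} and their analogues for $f^{-1}$, we get for all $x,y$
\[
u(y)-u(x)\le\lambda\,(t(y)-t(x))_++C,\qquad \lambda\,(t(y)-t(x))\le(u(y)-u(x))_++C .
\]
Thus $u-\lambda t$ is bounded. In particular the energy of $u$ on the slabs $\{s<t<s+1\}$ is bounded, since it is at most $V'$ times the oscillation of $u$ there.

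By conformal invariance, $u$ is also a local minimizer of $\E$. So both $u$ and $\lambda t$ are weak solutions of ${\rm div}\,\mathcal A(\nabla\,\cdot)=0$, where $\mathcal A(\xi)=|\xi|^{N-2}\xi$. Test the difference of the two equations with $\chi(t)(u-\lambda t)$, where $\chi$ is a $1$-Lipschitz cut-off equal to $1$ on $[-T,T]$ and supported in $[-T-1,T+1]$. Since $N\ge2$, we obtain
\[
\int_{\{|t|<T\}}|\nabla u-\lambda\nabla t|^N\,\d\mm\le C\int_{\{T<|t|<T+1\}}|\mathcal A(\nabla u)-\mathcal A(\lambda\nabla t)|\,\d\mm .
\]
The right side is bounded in $T$, so $\nabla u-\lambda\nabla t\in L^N$. But then the right side tends to zero. Hence $u=\lambda t+c_0$.

By Proposition \ref{prop:conf} ii), the conformal factor is $e^w=|\D u|=\lambda$. The Sobolev-to-Lipschitz property \cite{AGS} shows that $f$ multiplies distances by $\lambda$, and it multiplies the measure by $\lambda^N$. It therefore preserves slices and vertical lines, and has the stated form.
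\end{proof}

\begin{lemma}[Blow-up at an attracting point]\label{lem:cone}
Let $X$ be compact, of dimension at least two. Suppose that $g_i\in\Conf(X)$ concentrates at $(p,q)$, with $p\ne q$ and $g_i(q)=q$. Then some tangent cone at $q$ is a cone $C(Z)$, and there is a conformal map $X\to\Sigma Z$ with $q\mapsto0$ and $p\mapsto\infty$.
\end{lemma}
\begin{proof}
Let $f:X\setminus\{p\}\to Y$ be given by Theorem \ref{th:compact} (b). The points $g_i(q)=q$ converge in $X/r_i$ to $f(q)\in Y$. So $(Y,f(q))$ is the limit of $(X/r_i,q)$. Since $q$ has finite density, $\theta(f(q),\cdot)\equiv\theta(q)$. By Section 2 a), $Y=C(Z)$ with vertex $f(q)$. Extend $f$ by $p\mapsto\infty$ and use Proposition \ref{prop:conf} iii).
\end{proof}

On $\R^k\times C(Z_0)$, the isometries of $\R^k$, the dilations and the inversion $t\mapsto-t$ generate an action of $\Mob(S^k)=O^+(k+1,1)$. This is the usual action on the half-space $\R^k\times\R_+$, and it is trivial on the coordinate in $Z_0$. By Proposition \ref{prop:conf} iii) it is a conformal action on $S^k*Z_0$. It commutes with $\Isom(Z_0)$, and it is transitive on ordered pairs of distinct points of $S^k=\R^k\cup\{\infty\}$.

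\begin{theorem}[Ferrand--Obata theorem for RCD spaces]\label{th:FO}
Let $X$ be a compact $\RCD(K,N)$ space of dimension at least two, and let $G=\Conf(X)$. Exactly one of the following holds.
\begin{itemize}
\item[i)] $G$ is compact.
\item[ii)] $X$ is conformal to an $\RCD(N-1,N)$ join $S^k*Z_0$ with $k\ge0$, and under this equivalence
\[
G=\Mob(S^k)\times\Isom(Z_0).
\]
\item[iii)] $G$ is not compact and fixes a point $p$ of finite density. Every concentrating sequence in $G$ concentrates at $(p,p)$. The set $X\setminus\{p\}$ is conformal to an $\RCD(0,N)$ space with Euclidean volume growth.
\end{itemize}
\end{theorem}
\begin{proof}
The alternatives exclude each other, since in ii) the dilations concentrate at $(\infty,0)$. Assume that $G$ is not compact. By Theorem \ref{th:compact}, some sequence $g_i\in G$ concentrates at a pair $(p,q)$.

\emph{Step 1. The parabolic case.} Suppose that $p=q$ for every such sequence. For $h\in G$ the sequence $g_ih$ concentrates at $(h^{-1}(p),p)$. So $h(p)=p$. Since $g_i(x)\to p$ for all $x\neq p$, no other point is fixed by $G$. Hence $p$ is the same for all concentrating sequences, and Theorem \ref{th:compact} (b) gives iii).

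\emph{Step 2. Reduction to a suspension.} Now let $p\ne q$. Choose a closed ball $U$ around $q$ with $p\notin U$. For large $i$, the map $g:=g_i$ sends $U$ into its interior. Since $X$ is connected, the open set $\Omega={\rm int}\,U\setminus g(U)$ is non-empty. The sets $g^j(\Omega)$, $j\ge0$, are pairwise disjoint.

If a subsequence $g^{j_l}$ converged to some $h\in G$, then for $x\in\Omega$ we would have $h(x)\in g^{j_l}(\Omega)$ for all large $l$. This is impossible. So a subsequence of $g^j$ concentrates at a pair $(p',q')$. Since $g$ commutes with its powers, $g(q')=q'$. We have $q'\in g(U)$. We also have $p'\notin{\rm int}\,U$, because $g^{-1}$ preserves $X\setminus U$. Thus $p'\ne q'$, and by Lemma \ref{lem:cone} we may assume that $X=\Sigma Z$.

\emph{Step 3. The orbit of the poles.} The inversion exchanges the poles, so $G\cdot0=G\cdot\infty$. Suppose that $x=h(0)$ is not a pole, for some $h\in G$. Conjugate the dilations $r\mapsto r/j$ by $h$ and apply Lemma \ref{lem:cone}. We obtain a tangent cone $C(Z_x)$ at $x$ and a conformal map $X\to\Sigma Z_x$ with $x\mapsto0$ and $h(\infty)\mapsto\infty$. Composing it with $h$ and applying Proposition \ref{prop:cyl}, we find
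\[
Z_x=\lambda_xZ\qquad\text{for some }\lambda_x>0 .
\]
The point $x$ is interior to a meridian. So $C(Z_x)$ contains a line through its vertex, and $\diam Z_x=\pi$.

The map $(t,z)\mapsto(\lambda_xt,z)$ identifies $\Sigma Z$ conformally with $\Sigma Z_x$. We may therefore replace $Z$ by $Z_x$ and assume that $\diam Z=\pi$. Repeat the argument in this model. Now $\lambda_x=1$, so $C(Z)$ is a tangent cone of $X$ at every $x\in G\cdot0$ other than the poles. It is then also a tangent cone of $C(Z)$ at $x$, because the two metrics differ by a continuous factor.

Write $C(Z)=\R^k\times C(Z_0)$ as in Section 2 c). At a point $(a,b)$, where $b$ is not the vertex, every tangent cone splits off $\R^{k+1}$. The cone $C(Z)$ does not. Consequently
\begin{equation}\label{eq:orbit}
G\cdot0\subset S^k=\R^k\cup\{\infty\}.
\end{equation}
If $G$ preserves the pair of poles, then \eqref{eq:orbit} is trivially true for the original $Z$.

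\emph{Step 4. The group.} Let $g\in G$. By \eqref{eq:orbit}, after composing with an element of $\Mob(S^k)$ we may assume that $g$ fixes both poles. Proposition \ref{prop:cyl} applies, with $\lambda=1$ since $\diam Z>0$. So $g$ is a dilation composed with a measure preserving isometry of $C(Z)$ that fixes the vertex. As $C(Z_0)$ contains no line, such an isometry belongs to $O(k)\times\Isom(Z_0)$. This proves ii).
\end{proof}

\begin{corollary}
Let $X$ be as in Theorem \ref{th:FO}. If no point of $X$ has finite density, then $\Conf(X)$ is compact. This holds in particular if $X$ is $\RCD(K,N')$ for some $N'<N$.
\end{corollary}
\begin{proof}
No sequence can concentrate. In the last case, Bishop--Gromov gives $\theta(x,r)\ge cr^{N'-N}$ for small $r$.
\end{proof}

\subsection{Examples}

Case ii) of Theorem \ref{th:FO} contains the round sphere. It also contains the hemisphere $S^n_+$ with the weight $x_{n+1}^{N-n}$, for which $k=n-1$ and $Z_0$ is a point.

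\begin{remark}[Case iii) occurs]
Let $N>2$, and let $X$ be the Euclidean disc $\{(x-1)^2+z^2\le1\}$ with the measure $x^{N-2}\,\d x\,\d z$. It is $\RCD(0,N)$, because the disc is convex and $x$ is affine. A M\"obius map of the half-plane $\{x>0\}$ multiplies $x$ and the length element by the same factor, so it has the form \eqref{eq:conf}. The parabolic maps fixing the origin preserve $X$, and hence $\Conf(X)$ is not compact. The origin is the only point of finite density, which excludes ii).
\end{remark}

Call a map \emph{$Q$-conformal} if it satisfies the definition of a conformal map with $Q$ in place of $N$.

\begin{theorem}[Failure of rigidity for smaller exponents]\label{th:hadamard}
Let $(W,g)$ be a complete simply connected manifold of dimension $n\ge2$, with sectional curvature at most $-1$ and $\Ric\ge-b$. Let $r$ be the distance from a point $o\in W$. Choose $Q\ge n+8(b+1)$ and put $N=Q+8(b+1)$. Let $X$ be the completion of
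\[
(W,\ e^{2w}g,\ e^{Qw}{\rm Vol}_g),\qquad w=-\tfrac12\log\cosh r .
\]
Then $X$ is a compact $\RCD(1,N)$ space. Every isometry of $W$ extends to a bi-Lipschitz $Q$-conformal map of $X$ with a Lipschitz conformal factor.

If $W$ is the complex hyperbolic plane, the group of $Q$-conformal maps of $X$ is not compact, has no fixed point, and is not the product of a M\"obius group and a compact group.
\end{theorem}
\begin{proof}
Put $g'=e^{2w}g$. The density of the measure with respect to ${\rm Vol}_{g'}$ is $e^{(Q-n)w}$. By \eqref{eq:ric}, the $N$-Bakry--\'Emery tensor is
\begin{multline*}
\Ric'_N=\Ric-(Q-2)(\Hess_w-\d w\otimes\d w)\\
-(\Delta w+(Q-2)|\nabla w|^2)g+\mu\,\d w\otimes\d w ,
\end{multline*}
where $\mu=(Q-n)(N-Q)/(N-n)\ge4(b+1)$. Let $t=\log\cosh r$ and $\tau=|\nabla t|^2<1$. Hessian comparison gives $\Hess_t\ge g-\d t\otimes\d t\ge0$. Hence
\[
\Ric'_N\ge-bg+\tfrac{Q-2}4\big((2-\tau)g-\d t\otimes\d t\big)+\tfrac\mu4\,\d t\otimes\d t .
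\]
The radial eigenvalue of the right side is $-b+\frac{Q-2}2(1-\tau)+\frac\mu4\tau$. The other eigenvalues are at least $-b+\frac{Q-2}4$. Thus $\Ric'_N\ge g\ge g'$.

Let $W_R=\{r\le R\}$. Its boundary is convex for $g'$, because $\coth R>\frac12\tanh R$. So $W_R$ is $\RCD(1,N)$, see \cite{H2}. At radius $r>R$, the radial projection onto $W_R$ multiplies $g'$-lengths by at most
\[
\frac{\sinh R}{\sinh r}\Big(\frac{\cosh r}{\cosh R}\Big)^{1/2}\le1 .
\]
Hence $W_R$ embeds isometrically in $X$. Every point of $X$ is within $\int_R^\infty\cosh^{-1/2}s\,\d s$ of $W_R$. The total measure is finite, since $Q/2>\sqrt{(n-1)b}$. It follows that $X$ is compact and is the measured Gromov--Hausdorff limit of the spaces $W_R$. So $X$ is $\RCD(1,N)$. Every point of $X\setminus W$ is the limit of a ray from $o$, and the radial projection shows that distinct rays have distinct limits.

An isometry $\gamma$ of $W$ multiplies $g'$ by $e^{2w_\gamma}$ and the measure by $e^{Qw_\gamma}$, where $w_\gamma=w\circ\gamma-w$. The angle at $x$ between the directions to $o$ and to $\gamma^{-1}o$ is $O(e^{-r(x)})$, by comparison with the hyperbolic plane. Therefore $|\nabla w_\gamma|_g=O(e^{-r})$, and $w_\gamma$ is bounded and Lipschitz for $g'$. Thus $\gamma$ extends to a bi-Lipschitz map of $X$ with bounded Jacobian. It preserves the Sobolev classes, and it is $Q$-conformal since $W$ is open and has full measure.

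Finally, let $W$ be the complex hyperbolic plane. The non-compact simple group $PU(2,1)$ acts faithfully and continuously on $X$. It is transitive on $W$ and on $X\setminus W$, so it has no fixed point. It has no non-trivial continuous homomorphism to a compact group. Nor does it embed in $O(k+1,1)$: the adjoint action of a non-zero hyperbolic element has five distinct eigenvalues in $\mathfrak{su}(2,1)$, but at most three in $\mathfrak{so}(k+1,1)$. This proves the last assertion.
\end{proof}

Here $N-Q$ is fixed and $Q$ is arbitrarily large, so $Q/N$ can be as close to $1$ as we wish. Combining the last two theorems gives a conformal obstruction to lowering the dimension bound.

\begin{corollary}
If $W$ is the complex hyperbolic plane, the $\RCD(1,N)$ space $X$ of Theorem \ref{th:hadamard} is not $Q$-conformal to an $\RCD(K,Q)$ space for any $K\in\R$.
\end{corollary}

\end{document}
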